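\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape (\roman*)}, ref={\upshape (\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Ktop}{\mathrm{K}^0_{\mathrm{top}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
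\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ch}{ch}

\title{Common splitting fields of Brauer classes on complex varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $d \geq 2$, we construct a smooth projective
$d$-fold with a finite group of Brauer classes of exponent $p$ whose index is
exactly $p^d$. Thus the period-index bound $p^{d-1}$ does not extend to finite
groups of unramified classes, however large the prime. We prove a similar
statement in each cohomological degree between $2$ and $d$. As an application,
we obtain smooth projective varieties with torsion-free cohomology for which the
integral Hodge conjecture fails, although its analog in topological K-theory
holds.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be the function field of a variety of dimension $d \geq 2$ over an
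algebraically closed field $k$ of characteristic zero. A class
$\alpha \in \Br(K)$ has a \emph{period}, which is its order, and an
\emph{index}, which is the greatest common divisor of the degrees of its
splitting fields. The period-index problem asks whether
\begin{equation}
\label{period-index}
\ind(\alpha) \mid \per(\alpha)^{d-1}.
\end{equation}
The exponent cannot be lowered, even for classes that are \emph{unramified},
i.e.\ defined on a smooth projective model of $K$ \cite{CT}. For surfaces,
\eqref{period-index} is a theorem of de Jong \cite{dJ}. In higher dimensions,
much recent progress has come from Hodge theory, which constrains the
multisections of a Severi--Brauer scheme \cite{dJP, Hotchkiss}. In particular,
Perry \cite{Perry:false} has disproved \eqref{period-index} for $d \geq 3$ by a
Hodge-theoretic obstruction at the prime $2$.

This paper is about splitting several classes at once. Fix a prime $p$, and
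write $\rH^n(K)$ for Galois cohomology with coefficients in $\bZ/p$, so that
$\rH^2(K) \cong \Br(K)[p]$. For a subgroup $B \subset \rH^n(K)$, put
\[
\ind(B) = \gcd \{\, [L:K] \mid L/K \text{ is finite and }
B \to \rH^n(L) \text{ is zero} \,\}.
\]
The problem of bounding the degrees of common splitting fields independently of
the size of $B$ has been studied by Krashen \cite{Krashen}, Gosavi
\cite{Gosavi}, and Becher and Gupta \cite{BG}. For unramified classes,
multisections of degree $p^{d-1}$ can exist at the level of integral Hodge
classes no matter how many Brauer classes are involved
(Lemma~\ref{hodge-class}). This leads to the following.

\begin{question}
\label{question}
Let $B \subset \Br(K)$ be a finite subgroup of exponent $p$. Does $\ind(B)$
divide $p^{d-1}$, at least if $B$ is unramified and $p$ is large compared to $d$?
\end{question}

The closest earlier results concern ramified classes over rational function
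fields. Chapman and Tignol \cite{ChT} used a $2$-adic valuation to construct
$d$-fold Pfister forms over $\bC(x_1,\dots,x_d)$ which are not linked. For
$d=2$, this gives four quaternion algebras with no common quadratic splitting
field. Chapman \cite{Chapman} extended the latter statement to cyclic algebras of
any prime degree over $\bC(x_1,x_2)$. The use of a $p$-adic valuation below is
their idea.

Our first theorem answers Question~\ref{question} negatively for all $p$ and
$d$, and computes the index exactly. The case of Brauer classes is $n = 2$.

\begin{thm}
\label{main-index}
Let $p$ be a prime and let $2 \leq n \leq d$.
\begin{enumerate}
\item\label{main-index.field}
For every $K$ as above, there is a finite subgroup $B \subset \rH^n(K)$ with
$\ind(B) = p^{d-n+2}$, which is killed by an extension of this degree.
\item\label{main-index.unramified}
There is a finite extension $K'/K$ over which $B$ has the same index and becomes
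unramified. More precisely, for any smooth projective model $X$ of $K'$, the
image of $B$ is generated by cup products of classes from $\rH^1_{\et}(X,\bZ/p)$.
\item\label{main-index.curves}
There is a smooth projective curve $C$ over $\overline{\bQ}$, depending only on
$p$, such that for $X = C_k^d$ the cup products of classes from
$\rH^1_{\et}(X,\bZ/p)$ generate a subgroup of $\rH^n(k(X))$ whose index is
divisible by $p^{d-n+2}$.
\end{enumerate}
\end{thm}

The proof follows a tower of cyclic extensions of a $p$-adically valued field,
and attaches to each class a differential form on the residue field. Each step of
the tower kills at most one independent differential. This alone forces $d-n+1$
steps. The extra step arises because the forms attached to classes with a common
slot become exact after multiplication by a single function.

The extra factor of $p$ is not accounted for by Hodge theory, and so it produces
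nonalgebraic Hodge classes. Our second theorem makes this precise.

\begin{thm}
\label{main-hodge}
Let $p$ be a prime, let $d \geq 2$, and let $X = C_{\bC}^d$ with $C$ as above.
There is a fiber product $P \to X$ of Severi--Brauer schemes with the following
properties.
\begin{enumerate}
\item\label{main-hodge.fails}
The cohomology of $P$ is torsion-free, and $\rH_{2d}(P,\bZ)$ contains a Hodge
class no prime-to-$p$ multiple of which is algebraic.
\item\label{main-hodge.K}
If $d = 2$, then every class in $\Ktop(P)$ whose Chern character is a sum of
Hodge classes lies in the image of the algebraic Grothendieck group $\rK_0(P)$.
\end{enumerate}
\end{thm}

Property~\ref{main-hodge.K} is the integral Hodge conjecture for the derived
category of $P$, in the sense of \cite{Perry:IHC}. Hence the categorical
conjecture does not imply the classical one, even in the absence of torsion, and
the discrepancy occurs at every prime.

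\begin{remark}[Upper bounds]
We do not know whether the index of a finite subgroup of $\Br(K)[p]$ is always
bounded in terms of $p$ and $d$, even for $d = 2$, and our results say nothing new
about \eqref{period-index} for a single class. We do show that the exponent $d$
is optimal at the valuation we use: for odd $p$, the entire $p$-torsion of the
Brauer group of $k(x_1,\dots,x_d)$ has index exactly $p^d$ over the henselization
(Proposition~\ref{local-upper}).
\end{remark}

\medskip
\noindent\textbf{Outline.}
In \S\ref{S:valued} we give a criterion for a subgroup to have large index over
a valued field. We apply it to function fields in \S\ref{S:fields}, proving
Theorem~\ref{main-index}, and deduce Theorem~\ref{main-hodge} in \S\ref{S:SB}.

\medskip
\noindent\textbf{Conventions.}
A primitive $p$th root of unity in $k$ identifies all $\mu_p^{\otimes n}$ with
$\bZ/p$. The cup product of the Kummer classes of $f_1,\dots,f_n$ is denoted
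$(f_1,\dots,f_n)$ and called a symbol. Valuations are written additively and may
have any rank. The residue field of a valued field $F$ is $\widetilde{F}$, and the
residue of a unit $f$ is $\bar f$. Differentials are absolute.

\section{Symbols over valued fields}
\label{S:valued}
We use the following results for a field $F$ containing $k$.
\begin{enumerate}[label={\upshape (\alph*)}, ref={\upshape (\alph*)}]
\item\label{fact.norm-residue}
The symbol map $\rK^{\mathrm{M}}_n(F)/p \to \rH^n(F)$ from Milnor K-theory is an
isomorphism \cite{Voe11}.
\item\label{fact.kernel}
If every finite extension of $F$ has $p$-power degree and $E = F(t^{1/p})$ has
degree $p$, then the kernel of $\rH^n(F) \to \rH^n(E)$ is
$(t) \cup \rH^{n-1}(F)$. This is \cite[Proposition~5.2]{Voe03}, whose hypothesis
holds by \ref{fact.norm-residue}.
\item\label{fact.ostrowski}
If $F$ is henselian and $E/F$ is finite, then $[\widetilde{E}:\widetilde{F}]$
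divides $[E:F]$. This is part of Ostrowski's theorem; see \cite[\S3.3]{EP}.
\end{enumerate}
For $n = 2$, statement \ref{fact.norm-residue} is the Merkurjev--Suslin theorem,
and \ref{fact.kernel} is the classical description of the algebras split by a
cyclic extension.

\subsection{The differential symbol}
Call a valued field $F \supset k$ \emph{$p$-valued} if its value group is
divisible and its residue field has characteristic $p$. Any algebraic extension
of $F$, with any extension of the valuation, is again $p$-valued. The following
map is a version of the differential symbol of \cite{BK}.

\begin{lemma}
\label{dlog}
If $F$ is $p$-valued, there are homomorphisms
$\dlog \colon \rH^n(F) \to \Omega^n_{\widetilde{F}}$ such that
\[
\dlog(f_1,\dots,f_n) =
\frac{\mathrm{d}\bar f_1}{\bar f_1} \wedge \dots \wedge
\frac{\mathrm{d}\bar f_n}{\bar f_n}
\]
for units $f_1,\dots,f_n$. They take values in closed forms, and are compatible
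with products and with extensions of $p$-valued fields.
\end{lemma}

\begin{proof}
Since the value group is divisible, any $f \in F^\times$ can be written as $ug^p$
with $u$ a unit, and $u$ is unique up to the $p$th power of a unit. Thus
$\lambda(f) = \mathrm{d}\bar u/\bar u$ defines a homomorphism on
$F^\times/F^{\times p}$. By \ref{fact.norm-residue}, it suffices to check that
$\lambda(f) \wedge \lambda(1-f) = 0$ for $f \neq 0,1$.

If $f$ or $1-f$ has positive valuation, then the other has residue $1$ and is
killed by $\lambda$. If $f$ has negative valuation, then $1-f = f(f^{-1}-1)$,
where the second factor has residue $-1$, so $\lambda(1-f) = \lambda(f)$.
Otherwise $f$ and $1-f$ are units, and both forms are multiples of
$\mathrm{d}\bar f$.
\end{proof}

\subsection{A lower bound for the index}
Let $F$ be $p$-valued, and let $x_1,\dots,x_d \in F$ be units such that
$\mathrm{d}\bar x_1,\dots,\mathrm{d}\bar x_d$ are linearly independent in
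$\Omega^1_{\widetilde{F}}$. For $J = \{j_1 < \dots < j_n\} \subset \{1,\dots,d\}$,
put
\[
\omega_J = \dlog(x_{j_1},\dots,x_{j_n}).
\]
We say that a subgroup $B \subset \rH^n(F)$ is \emph{full} if, for every such $J$
and every monomial $\mu$ in the $\bar x_j$ with $j \in J$, the form
$\mu\,\omega_J$ lies in the $\widetilde{F}^p$-span of $\dlog(B)$. These linear
relations persist over any $p$-valued extension of $F$, although the
$\mathrm{d}\bar x_j$ may become dependent there.

\begin{prop}
\label{lower-bound}
If $2 \leq n \leq d$ and $B \subset \rH^n(F)$ is full, then $p^{d-n+2}$ divides
$\ind(B)$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1.}
We first reduce to a tower of cyclic extensions. Let $F^h$ be a henselization of
$F$, and let $F_0$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute
Galois group of $F^h$. By \ref{fact.ostrowski}, $\widetilde{F}_0$ is a union of
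extensions of $\widetilde{F}$ of degree prime to $p$. It is therefore separable
over $\widetilde{F}$, and the $\mathrm{d}\bar x_j$ remain independent over it.

If $L/F$ is a finite extension killing $B$, then $L \otimes_F F_0$ is a product of
fields, each of which kills $B$ and has $p$-power degree over $F_0$. These degrees
add up to $[L:F]$. So it suffices to show that no extension $F_m/F_0$ of degree
$p^m$ with $m \leq d-n+1$ kills $B$. Suppose there is one. Then $m \geq 1$,
because $\dlog(B)$ is nonzero over $F_0$. As the absolute Galois group of $F_0$ is
a pro-$p$ group, there is a tower
\[
F_0 \subset F_1 \subset \dots \subset F_m
\]
of cyclic extensions of degree $p$.

\smallskip
\noindent\textbf{Step 2.}
Next we count the differentials which survive. By \ref{fact.ostrowski}, each
residue extension in the tower has degree $1$ or $p$, and so is simple. For a
simple algebraic extension $\varphi' = \varphi[T]/(g)$ of fields, we have
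\[
\Omega^1_{\varphi'} \cong
\big( (\Omega^1_{\varphi} \otimes_{\varphi} \varphi') \oplus
\varphi' \,\mathrm{d}T \big) \big/ \langle \mathrm{d}g \rangle .
\]
Hence the kernel of
$\Omega^1_{\varphi} \otimes_{\varphi} \varphi' \to \Omega^1_{\varphi'}$ has
dimension at most $1$. Now let $\varphi$ be the residue field of $F_{m-1}$. It
follows that the $\mathrm{d}\bar x_j$ span a subspace of $\Omega^1_\varphi$ of
dimension at least $d-(m-1) \geq n$. Choose $J$ with $|J| = n$ such that
$\omega_J \neq 0$ in $\Omega^n_\varphi$, and let $W \subset \Omega^n_\varphi$ be
the $\varphi^p$-span of the image of $\dlog(B)$. The field
$\psi = \varphi^p(\bar x_j \mid j \in J)$ is spanned over $\varphi^p$ by
monomials, so fullness gives
\begin{equation}
\label{W-contains}
\psi \cdot \omega_J \subset W.
\end{equation}

\smallskip
\noindent\textbf{Step 3.}
Finally we use the last extension. Write $F_m = F_{m-1}(t^{1/p})$, where we may
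take $t$ to be a unit. By \ref{fact.kernel}, each $\alpha \in B$ restricts over
$F_{m-1}$ to a class $(t) \cup \beta$. Thus
\[
\bar t \cdot \dlog(\alpha) = \mathrm{d}\bar t \wedge \dlog(\beta)
= \mathrm{d}\big(\bar t \cdot \dlog(\beta)\big),
\]
since $\dlog(\beta)$ is closed. As $\mathrm{d}$ is $\varphi^p$-linear, we conclude
that
\begin{equation}
\label{W-contained}
W \subset \mathrm{d}\bar t \wedge \Omega^{n-1}_\varphi
\qquad \text{and} \qquad
\bar t \cdot W \subset \mathrm{d}\,\Omega^{n-1}_\varphi .
\end{equation}
The first inclusion gives $\mathrm{d}\bar t \wedge \omega_J = 0$, so
$\mathrm{d}\bar t$ lies in the span of the $\mathrm{d}\bar x_j$ with $j \in J$.
Elements of $\varphi$ are $p$-independent if and only if their differentials are
linearly independent, and hence $\bar t \in \psi$. By \eqref{W-contains}, we get
$\bar t^{-1}\omega_J \in W$. The second inclusion in \eqref{W-contained} now shows
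that $\omega_J$ is exact. This is impossible, because the Cartier operator kills
exact forms and fixes the nonzero logarithmic form $\omega_J$.
\end{proof}

\section{Subgroups of large index over function fields}
\label{S:fields}
Fix a valuation on $k$ extending the $p$-adic valuation of $\bQ$. Its value group
is divisible and its residue field $\widetilde{k}$ is algebraically closed. On a
rational function field over $k$, the \emph{Gauss valuation} assigns to a
polynomial the least valuation of its coefficients. It makes the field
$p$-valued, with residue field the corresponding rational function field over
$\widetilde{k}$.

\subsection{Explicit symbols}
Our full subgroups come from the following observation.

\begin{lemma}
\label{span}
Let $\varphi$ be a field of characteristic $p$, and let
$y \in \varphi \setminus \bF_p$. The $\varphi^p$-span of the elements $1/(y-a)$,
for $a \in \bF_p$, contains $y^l$ for every $l \in \bZ$.
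\end{lemma}

\begin{proof}
The span contains
\[
\frac{(y-a)^p}{y-a} = y^{p-1} + a y^{p-2} + \dots + a^{p-1}
\]
for each $a \in \bF_p$. By the invertibility of the Vandermonde matrix, it
contains $1, y, \dots, y^{p-1}$. It is also stable under multiplication by
$y^{\pm p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-index}\ref{main-index.field}]
Choose a transcendence basis of $K$ over $k$, and extend the associated Gauss
valuation to $K$. Then $K$ is $p$-valued, and $\widetilde{K}$ is finitely
generated of transcendence degree $d$ over the perfect field $\widetilde{k}$. Let
$x_1,\dots,x_d \in K$ lift a separating transcendence basis of $\widetilde{K}$, so
that the $\mathrm{d}\bar x_j$ are independent. Define $B$ to be the subgroup
generated by the finitely many symbols
\begin{equation}
\label{symbols}
\big( (x_j)_{j \in J \setminus \{i\}},\; \mu - a \big).
\end{equation}
Here $J \subset \{1,\dots,d\}$ has $n$ elements, $i \in J$, and
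$a \in \{0,\dots,p-1\}$, while $\mu$ is a monomial in the $x_j$ with $j \in J$
whose exponents lie in $\{0,\dots,p-1\}$ and whose exponent in $x_i$ is $1$. All
entries of these symbols are units.

The image of \eqref{symbols} under $\dlog$ is
$\pm \bar\mu\,(\bar\mu - a)^{-1}\,\omega_J$. By Lemma~\ref{span}, the
$\widetilde{K}^p$-span of $\dlog(B)$ therefore contains $\bar\mu^l \omega_J$ for
all $l \in \bZ$. Up to a $p$th power, every monomial in the $\bar x_j$ with
$j \in J$ has the form $\bar\mu^l$. Indeed, if all its exponents are divisible by
$p$, take $l = 0$. Otherwise, choose $i$ such that the exponent $l$ of $\bar x_i$
is prime to $p$, and divide all exponents by $l$ modulo $p$. Thus $B$ is full, and
$p^{d-n+2}$ divides $\ind(B)$ by Proposition~\ref{lower-bound}.

Conversely, $J \setminus \{i\}$ has $n-1$ elements, so it meets
$\{1,\dots,d-n+2\}$. Hence every symbol \eqref{symbols} is killed by the extension
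\begin{equation}
\label{kummer}
K\big(x_1^{1/p},\dots,x_{d-n+2}^{1/p}\big),
\end{equation}
whose degree divides $p^{d-n+2}$.
\end{proof}

\subsection{Removing the ramification}
As in \cite{CT}, we obtain unramified classes by passing to a cover. We need one
which is branched along the divisor of a given function, but which does not affect
differentials on the residue field.

\begin{lemma}
\label{cover}
Let $F$ be $p$-valued, let $f \in F$ be a unit, and let $F' = F(z)$, where
\[
z^p - z = f + f^{-1}.
\]
\begin{enumerate}
\item\label{cover.separable}
For any extension of the valuation to $F'$, the residue extension is separable.
\item\label{cover.divisible}
For any $\bZ$-valued valuation $w$ on a field containing $F'$, the integer $w(f)$
is divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{cover.separable}, we may pass to henselizations. The minimal polynomial
of $z$ is then a monic factor of $Z^p - Z - f - f^{-1}$ with integral
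coefficients. Its reduction is separable, and hence irreducible by Hensel's lemma.
So the residue extension has degree $[F':F]$ and is generated by the residue of
$z$, which is separable.

For \ref{cover.divisible}, suppose that $w(f) \neq 0$. Then
$w(f+f^{-1}) = -|w(f)| < 0$. This forces $w(z) < 0$, and so $p\,w(z) = -|w(f)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-index}\ref{main-index.unramified} and
\ref{main-index.curves}]
For \ref{main-index.unramified}, let $K'$ be obtained from $K$ by adjoining an
element $z$ as in Lemma~\ref{cover} for each entry $f$ of each symbol
\eqref{symbols}, and extend the valuation to $K'$. By
Lemma~\ref{cover}\ref{cover.separable}, the $\mathrm{d}\bar x_j$ remain
independent, so the image of $B$ is still full. It is also still killed by the
Kummer extension \eqref{kummer}. Thus its index is $p^{d-n+2}$. By
Lemma~\ref{cover}\ref{cover.divisible}, the divisor of each entry $f$ on $X$ is
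divisible by $p$. Since $X$ is smooth, the Kummer class of $f$ comes from
$\rH^1_{\et}(X,\bZ/p)$.

For \ref{main-index.curves}, let $C$ be the smooth projective curve whose function
field is obtained from $\overline{\bQ}(x)$ by adjoining elements
$z_0,\dots,z_{p-1}$ with
\[
z_a^p - z_a = (x-a) + (x-a)^{-1}.
\]
Let $x_j$ be the pullback of $x$ from the $j$th factor of $X = C_k^d$, and extend
the Gauss valuation from $k(x_1,\dots,x_d)$ to $k(X)$. By Lemma~\ref{cover}, the
$\mathrm{d}\bar x_j$ are independent, and the Kummer class of each $x_j - a$ comes
from $\rH^1_{\et}(X,\bZ/p)$. For $j_1 < \dots < j_n$ and
$a_1,\dots,a_n \in \{0,\dots,p-1\}$, we have
\[
\dlog(x_{j_1}-a_1,\dots,x_{j_n}-a_n) =
\frac{\mathrm{d}\bar x_{j_1} \wedge \dots \wedge \mathrm{d}\bar x_{j_n}}
{(\bar x_{j_1}-a_1)\cdots(\bar x_{j_n}-a_n)} .
\]
Applying Lemma~\ref{span} to each variable in turn shows that these symbols
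generate a full subgroup. Proposition~\ref{lower-bound} completes the proof.
\end{proof}

\subsection{The local upper bound}
The idea of splitting Brauer classes in mixed characteristic by extracting roots
of a $p$-basis appears in \cite{PS}. In our situation it shows that
Proposition~\ref{lower-bound} is sharp for the whole $p$-torsion of the Brauer
group.

\begin{prop}
\label{local-upper}
Let $p$ be odd, and let $K^h$ be the henselization of $K = k(x_1,\dots,x_d)$ at
the Gauss valuation $v$. Then $E = K^h(x_1^{1/p},\dots,x_d^{1/p})$ splits every
class in $\Br(K)[p]$. Consequently, the image of $\Br(K)[p]$ in $\Br(K^h)$ has
index exactly $p^d$.
\end{prop}

\begin{proof}
Constants are $p$th powers, so by \ref{fact.norm-residue} it suffices to split the
symbols $(f,g)$, where $f$ and $g$ are polynomials of valuation $0$. Write
$f = \sum c_I x^I$. The $p$th power of $\sum c_I^{1/p} x^{I/p} \in E$ is congruent
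to $f$ modulo $p$ in the valuation ring. The same applies to $g$. Hence over $E$
we have
\[
(f,g) = (1-a,\,1-b) \qquad \text{with} \qquad v(a), v(b) \geq v(p),
\]
and we may assume that $ab \neq 0$.

We claim that $1-ab$ is a $p$th power in $E$. Choose $\varpi \in k$ with
$\varpi^{p-1} = -p$. Since $p$ is odd, $v(ab) \geq 2v(p) > v(\varpi^p)$. After
subtracting $1$ and dividing by $\varpi^p$, the equation $(1+\varpi S)^p = 1-ab$
thus reduces to $S^p - S = 0$, and it has a solution by Hensel's lemma.

Now put $u = (1-a)/(1-ab)$, so that $1-u = a(1-b)/(1-ab)$. The Steinberg relation
gives
\[
0 = (u,\,1-u) = (1-a,\,a) + (1-a,\,1-b) = (1-a,\,1-b).
\]
This proves the first assertion. The second follows from
Proposition~\ref{lower-bound}, as the symbols \eqref{symbols} with $n = 2$ generate
a full subgroup of $\rH^2(K^h)$.
\end{proof}

\section{Products of Severi--Brauer schemes}
\label{S:SB}
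In this section $k = \bC$ and $X = C_{\bC}^d$. The proof of
Theorem~\ref{main-index}\ref{main-index.curves} with $n = 2$ provides classes
$\alpha_1,\dots,\alpha_m \in \Br(X)[p]$ which generate a subgroup of
$\Br(\bC(X))$ of index divisible by $p^d$. They are cup products, and so are
represented by cyclic Azumaya algebras. After tensoring with a matrix algebra, we
may represent each $\alpha_i$ by an Azumaya algebra of degree $r > d$. Let
$P_i \to X$ be the corresponding Severi--Brauer scheme, and set
\[
\pi \colon P = P_1 \times_X \dots \times_X P_m \to X .
\]
The use of Hodge classes on Severi--Brauer schemes to study the index is due to de
Jong and Perry \cite{dJP} and Hotchkiss \cite{Hotchkiss}.

\subsection{Cohomology}
For $I = (I_1,\dots,I_m) \in \bZ^m$, write $I\alpha = \sum I_i\alpha_i$, and use
similar notation for other tuples. Recall that there is a line bundle on $P$ of
multidegree $I$ on the fibers of $\pi$ if and only if $I\alpha = 0$ in $\Br(X)$.
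In particular, $P_i$ carries a line bundle $M_i$ of relative degree $p$.

The obstruction to extending the hyperplane class of a fiber to
$\rH^2(P_i,\bZ)$ lies in $\rH^3(X,\bZ)$. It is killed by $p$, because of $M_i$,
and so it vanishes, as $X$ has torsion-free cohomology. Choose an extension
$\xi_i$, and regard it as a class on $P$. By the Leray--Hirsch theorem,
$\rH^*(P,\bZ)$ is a free $\rH^*(X,\bZ)$-module on the monomials $\xi^I$ with
$0 \leq I_i < r$. In particular it is torsion-free, and there are classes
$b_i \in \rH^2(X,\bZ)$ such that
\begin{equation}
\label{eta}
\eta_i := \tfrac{1}{p}\, c_1(M_i) = \xi_i + \tfrac{1}{p}\, \pi^* b_i .
\end{equation}
The $\eta_i$ are rational Hodge classes. Since $r > d$, we obtain a decomposition
of rational Hodge structures
\begin{equation}
\label{decomposition}
\rH^{2d}(P,\bQ) = \bigoplus_{I \geq 0,\ |I| \leq d}
\pi^*\rH^{2d-2|I|}(X,\bQ) \cdot \eta^I ,
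\end{equation}
where $|I| = \sum I_i$.

\begin{lemma}
\label{hodge-class}
There is a Hodge class $\gamma \in \rH_{2d}(P,\bZ)$ with
$\pi_*\gamma = p^{d-1}[X]$.
\end{lemma}

\begin{proof}
Define a linear functional $\gamma$ on the summands of \eqref{decomposition} by
\begin{align*}
\gamma(\pi^*c) &= p^{d-1} \int_X c && \text{for } I = 0, \\
\gamma(\pi^*c \cdot \eta^I) &= 0 && \text{for } 0 < |I| < d, \\
\gamma(\eta^I) &= -p^{d-1} \int_X (-b/p)^I && \text{for } |I| = d.
\end{align*}
It is supported on summands of type $(d,d)$, and hence is a Hodge class. To check
that it is integral, substitute $\xi_i = \eta_i - \pi^*b_i/p$ and expand. For
$|I| < d$ and $c \in \rH^{2d-2|I|}(X,\bZ)$, we find
\[
\gamma(\pi^*c \cdot \xi^I) = p^{d-1-|I|} \int_X c \cdot (-b)^I \in \bZ .
\]
For $|I| = d$, the two nonzero terms of the expansion cancel, and
$\gamma(\xi^I) = 0$. Thus $\gamma$ is integral on $\rH^{2d}(P,\bZ)$, and defines
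the required homology class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-hodge}\ref{main-hodge.fails}]
Let $Z \subset P$ be an integral subvariety of dimension $d$. If $Z$ does not
dominate $X$, then $\pi_*[Z] = 0$. If it does, then every $P_i$ has a point over
$\bC(Z)$, so this field splits every $\alpha_i$, and its degree over $\bC(X)$ is
divisible by $p^d$. Hence $\pi_*$ maps algebraic classes into $p^d\bZ[X]$. It
follows that no prime-to-$p$ multiple of the class $\gamma$ from
Lemma~\ref{hodge-class} is algebraic.
\end{proof}

\subsection{K-theory}
Assume from now on that $d = 2$. In contrast with cycles on $P$, classes in
K-theory decompose into pieces which each involve a single Brauer class. De Jong's
theorem applies to these pieces, much as in \cite{Hotchkiss}.

Let $L_i$ be the topological line bundle on $P$ with $c_1(L_i) = \xi_i$. The
Leray--Hirsch theorem in K-theory gives
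\begin{equation}
\label{K-decomposition}
\Ktop(P) = \bigoplus_{0 \leq I_i < r} \pi^*\Ktop(X) \cdot L^I ,
\end{equation}
and by \eqref{eta} we have
\begin{equation}
\label{chern}
\ch(\pi^*u \cdot L^I) = \pi^*\big(\ch(u)\, e^{-Ib/p}\big) \cdot e^{I\eta} .
\end{equation}
The Chern character is injective on $X$ and on $P$, since their cohomology is
torsion-free. Moreover, the classes $e^{I\eta}$ with $0 \leq I_i < r$ form a basis
of $\rH^*(P,\bQ)$ over $\rH^*(X,\bQ)$, because they restrict to a basis on each
fiber.

Let $\sO(I)$ denote the twisted line bundle on $P$ of multidegree $I$. Its twist
is pulled back from $X$. Call a twisted coherent sheaf $\cF$ on $X$ an
\emph{$I$-sheaf} if it has the opposite twist, which is $I\alpha$ up to sign. Then
$\pi^*\cF \otimes \sO(I)$ is an ordinary coherent sheaf on $P$.

\begin{lemma}
\label{twisted}
Let $0 \leq I_i < r$, and let $\cF$ be an $I$-sheaf. The class of
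$\pi^*\cF \otimes \sO(I)$ in $\Ktop(P)$ equals $\pi^*u_{\cF} \cdot L^I$ for some
$u_{\cF} \in \Ktop(X)$. The leading term of $\ch(u_{\cF})$ is the cycle class of
the top-dimensional part of the support of $\cF$, counted with multiplicities.
\end{lemma}

\begin{proof}
For the first claim, we may assume that $\cF$ is locally free of positive rank, by
taking a finite resolution. Put $\cV = \pi^*\cF \otimes \sO(I)$. The bundle
$\cV^{\otimes p} \otimes M^{-I}$ is trivial on the fibers of $\pi$, and so is a
pullback from $X$. Therefore the $p$th power of $\ch(\cV)\,e^{-I\eta}$ lies in
$\pi^*\rH^*(X,\bQ)$. Extracting the $p$th root by the binomial series, we see that
$\ch(\cV)\,e^{-I\eta}$ does too. By \eqref{chern}, the class of $\cV$ then lies in
the summand of \eqref{K-decomposition} indexed by $I$.

The second claim follows from \eqref{chern}, as the leading term of the Chern
character of a coherent sheaf is the class of its support cycle.
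\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-hodge}\ref{main-hodge.K}]
Each $e^{I\eta}$ is a sum of Hodge classes. Hence an element of $\Ktop(P)$ has
Hodge Chern character if and only if each of its components in
\eqref{K-decomposition} does. So we may consider a class $\pi^*u \cdot L^I$ for
which $\ch(u)\,e^{-Ib/p}$ is a sum of Hodge classes. We reduce $u$ to zero by
subtracting integer combinations of the classes $u_{\cF}$ from
Lemma~\ref{twisted}. This operation preserves the Hodge condition.

Let $\rho$ be the rank of $u$. Then $c_1(u) - \rho\, Ib/p$ is of type $(1,1)$, and
therefore so is the integral class
\[
\rho\, I\xi + \pi^*c_1(u) = \rho\, I\eta + \pi^*\big(c_1(u) - \rho\, Ib/p\big).
\]
By the Lefschetz $(1,1)$ theorem, $P$ has a line bundle of multidegree $\rho I$,
so the period of $I\alpha$ divides $\rho$. By de Jong's theorem \cite{dJ}, this
period is also the index of $I\alpha$ over $\bC(X)$. Thus there is an $I$-sheaf
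whose generic rank divides $\rho$, and we may assume that $\rho = 0$.

Now $c_1(u)$ is an integral $(1,1)$-class, so it is a difference of classes of
smooth curves in $X$. By Tsen's theorem, each such curve supports an $I$-sheaf of
rank one, and we may assume that $c_1(u) = 0$. At this point $u$ is an integer
multiple of the class of a point, which is $u_{\cF}$ for an $I$-sheaf $\cF$ of
length one.
\end{proof}

\end{document}
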